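\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\parskip \medskipamount
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BCap}{\mathrm{BCap}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\ind}{\mathbf 1}

\title{The percolation threshold of Branching Interlacements for general offspring distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_*$ be the percolation threshold of the vacant set of Branching Interlacements on $\Z^d$, with critical offspring distribution $\mu$. Schapira proved that $0<u_*<\infty$ when $\mu$ has an exponential moment. We show that for every $d\ge5$, a moment of some order smaller than two is enough. In high dimension we treat every $\mu$: the threshold is always positive, and it is finite if and only if $\Lambda=\sum_{n\ge1}\mu([n,\infty))^{1-2/d}$ is finite. More precisely, it has order $\Lambda^{d/2}$ up to a logarithmic factor. In particular, there are nondegenerate Branching Interlacements whose vacant set percolates at every level.
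\newline
MSC 2020 \emph{subject classifications.} 60K35, 60J80.
\end{abstract}

\section{Introduction}

One of the first questions raised by Sznitman's model of Random Interlacements~\cite{Sz10} was whether its vacant set has a nontrivial percolation transition. It was settled in~\cite{SSz,Sz10}, and R\'ath~\cite{R} later found a short proof. We study this question for Branching Interlacements, the model constructed by Zhu~\cite{Zhu18} in which the trajectories are random walks indexed by infinite critical trees. See~\cite{PZ,S,V} for other work on this model. The occupied set $\mathcal I^u$ at level $u>0$ is determined in law by
\begin{equation}\label{def.I}
\PP(\mathcal I^u\cap K=\emptyset)=\exp\big(-u\cdot\BCap(K)\big),\qquad K\subset\Z^d\text{ finite},
\end{equation}
where $\BCap$ is the branching capacity of~\cite{Zhu16}. Let $p(u)$ be the probability that $\mathcal V^u=\Z^d\setminus\mathcal I^u$ has an infinite connected component, and set $u_*=\inf\{u:p(u)=0\}\in[0,\infty]$.

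Schapira~\cite[Theorem 1.5]{S} proved that $0<u_*<\infty$ for all $d\ge5$, provided that the offspring distribution has a finite exponential moment. Nontriviality had also been announced in~\cite{Zhu18}, where the model is built under a finite variance assumption. Our purpose is to find out what is really required of the offspring distribution.

As in~\cite{S}, we take $d\ge5$ and simple random walk jumps. The offspring distribution $\mu$ is only assumed to have mean one and to satisfy $\mu(1)<1$. Formula~\eqref{def.I} defines a random set in this generality, see Lemma~\ref{lem.approx}. We let $\xi$ be a random variable with law $\mu$, and put
$$\alpha=\frac d{d-2},\qquad \Lambda=\sum_{n\ge1}\PP(\xi\ge n)^{1-2/d}\in[1,\infty].$$
Thus $\Lambda$ is the norm of $\xi$ in the Lorentz space $L^{\alpha,1}$, and Minkowski's inequality gives $\E[\xi^\alpha]\le\Lambda^\alpha$. We first record when the model is nondegenerate.

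\begin{prop}\label{prop.deg}
One has $\BCap(\{0\})>0$ if and only if $\E[\xi^\alpha]<\infty$.
\end{prop}

For laws attracted to a stable distribution, this is due to Le Gall and Lin~\cite{LGL} and Aurillard~\cite{A}, apart from some cases in the critical dimension. When $\E[\xi^\alpha]=\infty$, the set $\mathcal I^u$ is empty and $u_*=\infty$. Our first theorem holds in all dimensions.

\begin{thm}\label{thm.all}
Let $d\ge5$.
\begin{enumerate}
\item[(i)] There is $C=C(d)$ such that $u_*\le C\Lambda^{d/2}$ for every $\mu$.
\item[(ii)] There is $\beta_d\in(\alpha,2)$ such that $\E[\xi^{\beta_d}]<\infty$ implies $0<u_*<\infty$. For $d\ge6$ one can take $\beta_d=\frac{d-1}{d-3}$.
\end{enumerate}
\end{thm}

The transition is therefore nontrivial for every law with finite variance, and in no dimension is a finite variance needed. One could now expect it to be nontrivial whenever the model is nondegenerate. This is what happens for the vacant set of the Poisson Boolean model~\cite{ATT,P}. Our main result shows that in high dimension exactly one half of this expectation is correct.

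\begin{thm}\label{thm.high}
There is $d_0$ such that for each $d\ge d_0$ there are constants $c,C>0$, depending only on $d$, with the following property. For every $\mu$,
$$\frac{c\,\Lambda^{d/2}}{(1+\log\Lambda)^{d}}\le u_*\le C\,\Lambda^{d/2},$$
both bounds being read as $+\infty$ when $\Lambda=\infty$. In particular $u_*$ is always positive, and it is finite if and only if $\Lambda<\infty$.
\end{thm}

\begin{cor}\label{cor}
Let $d\ge d_0$, and suppose that $\PP(\xi\ge n)\asymp n^{-\alpha}(\log n)^{-\gamma}$ with $1<\gamma\le\alpha$. Then the density of $\mathcal V^u$ decays exponentially in $u$, and yet $u_*=\infty$.
\end{cor}

Indeed, such a law has $\E[\xi^\alpha]<\infty$ and $\Lambda=\infty$. The proof even shows that for every $u$, the vacant set almost surely percolates inside a plane. We expect Theorem~\ref{thm.high} to hold with $d_0=5$, but we do not prove this. For $5\le d<d_0$, positivity of $u_*$ remains open when $\E[\xi^\alpha]<\infty=\E[\xi^{\beta_d}]$, and so does the necessity of the condition $\Lambda<\infty$.

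Let us describe the method. The proof in~\cite{S} rests on an exponential moment for the number of boxes visited by one tree. We do not follow individual trees, and study instead the total occupation field $\ell$, whose Laplacian is a sum of martingale increments. The difference between the means of $\ell$ on two concentric spheres is then the final value of a martingale, which moves only when a particle inside the larger sphere reproduces. Nonnegative supermartingales attached to disjoint regions can be multiplied, and this replaces a decoupling inequality. It leads to a recursion of the type used by Gou\'er\'e~\cite{G}, which we run along the frames of~\cite{R,S}. At density $u$, the fluctuations of the spherical means, summed over all scales, are at most of order $u^{1-2/d}\Lambda$. This gives the upper bound on $u_*$.

The lower bound in Theorem~\ref{thm.high} uses the sign of these fluctuations. In high dimension $\alpha$ is close to one, and a centered, positively skewed stable variable with such an index is negative with high probability. Accordingly, along a path which stays away from exceptionally large families, the local density \emph{decreases} as one goes down the scales, and we show that it can be brought to zero. A related high-dimensional phenomenon is the percolation of thick points of log-correlated Gaussian fields, found by Ding, Gwynne and Zhuang~\cite{DGZ}.

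Section~\ref{sec.prel} contains the definitions and some potential theory, and Section~\ref{sec.deg} the proof of Proposition~\ref{prop.deg}. The martingale estimates and the renormalization scheme are set up in Section~\ref{sec.cost}. Theorems~\ref{thm.all} and~\ref{thm.high} are proved in Sections~\ref{sec.all} and~\ref{sec.high}.

\section{Preliminaries}\label{sec.prel}

\subsection{Some notation}

Constants $c,C$ are positive and depend only on $d$, while $C_0$ denotes an absolute constant. They may change from line to line. Unless we say otherwise, a radius or a scale is \emph{large} if it exceeds a constant depending only on $d$.

We write $\|\cdot\|$ and $|\cdot|$ for the Euclidean and supremum norms, and $B(x,r)$, $Q(x,r)$ for the corresponding closed balls of $\Z^d$. The volume of a Euclidean ball of radius $r$ in $\mathbb R^d$ is $V(r)$. The simple random walk $(S_i)$ has transition operator $P$ and Green's function $g$, and $H_K$ is its hitting time of $K$. For a function $\varphi$ and a measure $\ell$ on $\Z^d$, put $\varphi^x=\varphi(\cdot-x)$ and $\ell(\varphi)=\sum_y\ell(y)\varphi(y)$.

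The law $\mu$ will enter through the following functions of $t\ge0$:
$$\chi(t)=\E[\xi\min(1,t\xi)],\qquad \omega(t)=\E[\min(1,t^2\xi^2)],\qquad \cL(t)=-\log\E[e^{-t\xi}].$$
The function $\chi$ is continuous, concave and nondecreasing, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Moreover
\begin{equation}\label{chi}
\chi(st)\le\max(1,s)\chi(t),\qquad \omega(t)\le t\chi(t).
\end{equation}
The function $\cL$ is increasing, $1$-Lipschitz and bounded by $-\log\mu(0)$, and $\cL(t)<t$ for $t>0$. From $e^{-x}\ge1-x+\frac13\min(x,x^2)$ we get
\begin{equation}\label{L}
\cL(t)\le t-\tfrac13t\chi(t)+t^2,\qquad 0\le t\le\tfrac12 .
\end{equation}

\subsection{Branching capacity and a finite particle system}

Let $\mathsf p_K(y)$ be the probability that a branching random walk with offspring law $\mu$, started from $y$, visits $K$. Let $\mathsf k_K(y)$ be the probability that it avoids $K$, when the offspring law of the root alone is changed to $\widetilde\mu(i)=\PP(\xi>i)$. Note that $\mathsf k_K=0$ on $K$. The past of the infinite invariant tree consists of a spine carrying independent trees of this second kind. The definition of the branching capacity in~\cite{S,Zhu16} therefore reads
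$$\BCap(K)=\sum_{x\in K}\E_x\Big[\prod_{i\ge1}\mathsf k_K(S_i)\Big].$$
We shall use Zhu's formula~\cite{Zhu16},
\begin{equation}\label{Zhu}
\mathsf p_K(z)=\E_z\Big[\ind\{H_K<\infty\}\prod_{0\le i<H_K}\mathsf k_K(S_i)\Big].
\end{equation}
It needs no moment assumption. Indeed, decompose according to the ancestral line of the first particle in $K$, in depth-first order. At each ancestor, the line passes through the $(i+1)$-th child with weight $\widetilde\mu(i)$, and the subtrees of the first $i$ children have to avoid $K$.

Fix $u>0$ and an integer $N$. For $z\in Q(0,N)$, let $e_N(z)$ be the probability that the simple random walk from $z$ never returns to $Q(0,N)$. Put independent Poisson numbers of particles, with means $ue_N(z)$, on these sites, and start an independent branching random walk from each particle. The resulting forest is almost surely finite. Let $\ell(y)$ be the total number of its particles at $y$. By the last exit decomposition,
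\begin{equation}\label{mean}
\E[\ell(y)]=u\sum_ze_N(z)g(z-y)=u\,\PP_y(H_{Q(0,N)}<\infty)\le u .
\end{equation}

\begin{lem}\label{lem.approx}
As $N\to\infty$, the set $\{\ell>0\}$ converges in finite-dimensional distributions to a translation invariant random set satisfying~\eqref{def.I}.
\end{lem}

\begin{proof}
Let $K\subset Q(0,N-1)$, and let $\tau_N$ be the time of the last visit of the walk to $Q(0,N)$. Reversing the paths in~\eqref{Zhu} gives
\begin{equation}\label{limcap}
\sum_ze_N(z)\mathsf p_K(z)=\sum_{x\in K}\E_x\Big[\prod_{i=1}^{\tau_N}\mathsf k_K(S_i)\Big]\longrightarrow\BCap(K).
\end{equation}
The left-hand side equals $-u^{-1}\log\PP(\ell(K)=0)$, and we conclude by inclusion-exclusion.
\end{proof}

\subsection{Spherical means}

Recall from~\cite[Theorem 4.3.1]{LL} that
\begin{equation}\label{green}
g(y)=\fg(\|y\|)+O(\|y\|^{-d}),\qquad\text{where}\quad \fg(r)=\frac{2r^2}{(d-2)V(r)}.
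\end{equation}
In particular $\fg(\|y\|+1)\le g(y)\le\fg(\|y\|-1)$ for large $\|y\|$. For $r>0$, define
$$g_r=\min(g,\fg(r)),\qquad \rho_r=g_r-Pg_r .$$
Since $g_r$ is superharmonic and $g-g_r$ has finite support, $\rho_r$ is a probability measure, and $g*\rho_r=g_r$. For large $r$, one has $g_r=g$ outside $B(0,r+1)$, the measure $\rho_r$ is carried by $\{r-2\le\|y\|\le r+2\}$, and for neighbors $y,z$,
\begin{equation}\label{grad}
|g_r(y)-g_r(z)|\le2|\fg'(\|y\|)|\cdot\ind\{\|y\|\ge r-2\}.
\end{equation}
We denote by $g_\lambda,\rho_\lambda$ the averages of $g_r,\rho_r$ when $r$ has law $\lambda$, and by $g_I,\rho_I$ their averages when $r$ is uniform on an interval $I$.

\begin{lem}\label{lem.sphere}
The function $\vartheta(y)=\int_0^\infty\rho_r(y)\,dV(r)$ is positive and tends to $1$ at infinity. Moreover, for large $R$:
\begin{enumerate}
\item[(i)] $\rho_I\le g/(|I|R)$ if $I\subset[R,2R]$, and $\rho_I\le3/V(R)$ if $I=[(1-1/d)R,R]$;
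\item[(ii)] there is a law $\lambda_R$ on $(0,R+2]$ such that $\ind_{B(0,R)}\le3V(R)\rho_{\lambda_R}$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $r$ one has $\rho_r=\ind_{\{0\}}$, so $\vartheta(0)>0$. For $y\ne0$, let $Z$ be the value of $g$ at a uniform neighbor of $y$. Then $\E Z=g(y)$, and
$$\int_0^\infty\rho_r(y)|\fg'(r)|\,dr=\int_0^\infty\big(\min(\E Z,b)-\E\min(Z,b)\big)\,db=\tfrac12\mathrm{Var}(Z).$$
This is positive, since by the reflection principle $g$ differs at the two neighbors of $y$ in any direction $i$ with $y_i\ne0$. By~\eqref{green} it is equivalent to $\fg'(\|y\|)^2/(2d)$ as $y\to\infty$. Only radii within distance $2$ of $\|y\|$ contribute, and $|\fg'|V'=2d$, so $\vartheta(y)\to1$.

It follows that $\rho_I(y)\le(1+o(1))/(|I|V'(\|y\|))$. This gives (i), because $1/V'(r)\le\fg(r)/(2r)$ and $(1-1/d)^{1-d}\le e$. For (ii), normalize the measure $(2\cdot\ind_{(0,R+2]}+C\ind_{(0,C]})\,dV$. Its second part takes care of the finitely many sites where $\vartheta<1/2$.
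\end{proof}

\subsection{Scales}

Fix $L=10^{10}$. For $k\ge0$, set
$$L_k=L^k,\qquad R_k=L_k/L,\qquad a_k=\fg(R_k),\qquad I_k=[(1-1/d)R_k,R_k].$$
The \emph{local density} at $x$ on scale $k$ is $h_k(x)=\ell(\rho^x_{I_k})$. For large $k$,
\begin{equation}\label{Ik}
g_{I_k}\le\min(g,3a_k),\qquad \rho_{I_k}\le\frac3{V(R_k)}\ind_{B(0,R_k+2)}.
\end{equation}
For $T>0$, put $\Gamma_k(T)=R_k^2\,\chi(a_k/T)$. Comparing the two sums below with $\int_0^\infty\chi(t)t^{-\alpha}dt=C\,\E[\xi^\alpha]$, we see that
\begin{equation}\label{summable}
\E[\xi^\alpha]<\infty\quad\Longrightarrow\quad\sum_k\Gamma_k(T)<\infty\quad\text{and}\quad\sum_yg(y)\chi(g(y))<\infty .
\end{equation}
For $v>0$, let $\sigma_k(v)$ be the unique positive solution $T$ of
$$T=v\,\Gamma_k(T).$$
It will measure the fluctuation produced on scale $k$ when the density is $v$. The function $\sigma_k(v)$ is nondecreasing in $v$, and $\sigma_k(v)/v$ is nonincreasing. Since $\chi$ is nondecreasing,
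\begin{equation}\label{mono}
\Gamma_{k-1}\ge L^{-2}\Gamma_k,\qquad\sigma_{k-1}\ge L^{-2}\sigma_k .
\end{equation}

\begin{lem}\label{lem.sigma}
For all $v>0$ and $j\ge0$,
$$c\,v^{1-2/d}\Lambda-CR_j^2\,v\le\sum_{k>j}\sigma_k(v)\le C\,v^{1-2/d}\Lambda .$$
\end{lem}

\begin{proof}
Put $n_k=vR_k^2/a_k$, which is a constant times $vR_k^d$, and $M_k=\sigma_k(v)/a_k$. Then $n_k\E[\phi(\xi/M_k)]=1$, with $\phi(x)=\min(x,x^2)$. Let $\widetilde\phi\ge\phi$ be the convex function equal to $x^2$ on $[0,1]$ and to $2x-1$ afterwards. Apply the triangle inequality for the norm $\inf\{M:n_k\E[\widetilde\phi(|X|/M)]\le1\}$ to $\xi=\sum_{n\ge1}\ind\{\xi\ge n\}$. This gives
$$M_k\le2\sum_{n\ge1}\min\Big(n_k\PP(\xi\ge n),\sqrt{n_k\PP(\xi\ge n)}\Big).$$
As $d\ge5$, one has $\sum_kR_k^{2-d}\min(sR_k^d,\sqrt{sR_k^d})\le Cs^{1-2/d}$ for all $s\ge0$. The upper bound follows.

Next, $M_k$ increases to infinity, $M_k\le n_k$, and $\PP(\xi\ge M_k)\le1/n_k$. Using H\"older's inequality and $\E[\xi]=1$ on the interval $[0,M_j]$, we obtain
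$$\Lambda=\int_0^\infty\PP(\xi>t)^{1-2/d}dt\le M_j^{2/d}+\sum_{k\ge j}M_{k+1}n_k^{2/d-1}\le CR_j^2v^{2/d}+Cv^{2/d-1}\sum_{k>j}\sigma_k(v),$$
which is the lower bound.
\end{proof}

\section{Proof of Proposition~\ref{prop.deg}}\label{sec.deg}

Write $\mathsf p=\mathsf p_{\{0\}}\le g$ and $\mathsf k=\mathsf k_{\{0\}}$. The function $\psi(t)=\E[(1-t)^\xi-1+t\xi]$ is convex and nondecreasing on $[0,1]$, and
\begin{equation}\label{psi}
\tfrac t2\,\E[\xi\,\ind\{t\xi\ge2\}]\le\psi(t)\le t\chi(t).
\end{equation}
For $y\ne0$ and $t=P\mathsf p(y)$, conditioning on the first generation gives $\mathsf p(y)=t-\psi(t)$ and $\mathsf k(y)=1-\psi(t)/t>0$. In particular $1-\mathsf k(y)\le\chi(g(y))$.

If $\E[\xi^\alpha]<\infty$, then $\sum_i(1-\mathsf k(S_i))$ is almost surely finite, by~\eqref{summable}. Hence $\prod_{i\ge1}\mathsf k(S_i)>0$ when the walk does not return to the origin, and $\BCap(\{0\})>0$.

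Conversely, suppose that $b=\BCap(\{0\})>0$. The function $f=\mathsf p-P\mathsf p$ satisfies $f\le-\psi(\mathsf p)\le0$ away from the origin. Also $\mathsf p=g*f$, because $\mathsf p$ vanishes at infinity. By~\eqref{mean},~\eqref{limcap} and monotone convergence, $\sum_yf(y)=b$. This shows first that $\sum_y\psi(\mathsf p(y))<\infty$. It also shows that for large $r$,
$$\rho_r(\mathsf p)=\sum_yg_r(y)f(y)\ge b\,\fg(r).$$
By Jensen's inequality, $\psi(b\,\fg(r))\le\rho_r(\psi\circ\mathsf p)$. Integrating against $dV(r)$ and using that $\vartheta$ is bounded, we find that $\psi(t)t^{-1-\alpha}$ is integrable at $0$. By~\eqref{psi}, this implies $\E[\xi^\alpha]<\infty$. \qed

\section{Local costs and renormalization}\label{sec.cost}

\subsection{The cost of an event}

We explore the finite forest one particle at a time, in breadth-first order. Treating a particle $w$ reveals its number $\xi_w$ of children and their positions. The initial particles are known at time $0$. The position $S_w$ of the next particle to be treated is thus always known in advance. After $t$ steps, let $\ell_t$ be the occupation measure of the treated particles, and $\mathsf a_t$ that of the particles which are revealed but not yet treated. All processes are kept constant once the exploration is over. For any function $\varphi$,
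\begin{equation}\label{identity}
\ell(\varphi-P\varphi)=\mathsf a_0(\varphi)+\cM(\varphi),\qquad \cM(\varphi)=\sum_w\Big(\sum_{w'\text{ child of }w}\varphi(S_{w'})-P\varphi(S_w)\Big).
\end{equation}

The next definition is a localized form of upper probability in the sense of Ville, see~\cite{SV}.

\begin{dfn}
Let $U\subset\Z^d$. The \emph{cost} $\pi_U(E)$ of an event $E$ is the infimum of $Y_0$ over the nonnegative supermartingales $(Y_t)$ of the exploration such that $Y_0$ is deterministic, $Y$ moves only when a particle located in $U$ is treated, and $Y_\infty\ge1$ on $E$.
\end{dfn}

Clearly $\PP(E)\le\pi_U(E)\le1$. The cost is nonincreasing in $U$, and it is monotone and countably subadditive in $E$. Its main property is that
\begin{equation}\label{product}
\pi_{U\cup U'}(E\cap E')\le\pi_U(E)\,\pi_{U'}(E')\qquad\text{if }U\cap U'=\emptyset .
\end{equation}
Indeed, at each step one of the two supermartingales is known in advance to stay constant, so their product is a supermartingale.

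Whenever $U$ is finite, we assume that $U\subset Q(0,N-1)$, so that $U$ contains no initial particle. All our bounds on costs are uniform in $u$ and in such $N$.

\begin{lem}\label{lem.occ}
Let $U$ be finite. Suppose that $\varphi,P\varphi,f_1,f_2$ are nonnegative and vanish outside $U$, and that $\varphi-\cL(P\varphi)\ge f_1-f_2$. Then for $s>0$ and $0<b\le1$,
$$\pi_U\big(\ell(f_1)\ge b,\ \ell(f_2)\le s\big)\le2s/b .$$
If $\varphi-P\varphi\ge f_1-f_2$, this holds for all $b>0$.
\end{lem}

\begin{proof}
Put $X_t=s+\ell_t(f_1-f_2)+\mathsf a_t(\varphi)$. Suppose that the next particle is at $y$. By Jensen's inequality applied to the positions of its children, the conditional expectation of $e^{X_t-X_{t+1}}$ is at least
$$\exp\big(\varphi(y)-f_1(y)+f_2(y)-\cL(P\varphi(y))\big)\ge1 .$$
So $1-e^{-X_t}$ is a supermartingale. Stop it just before $\ell_t(f_2)$ exceeds $s$. It is then nonnegative and starts below $s$, and on the event considered it ends above $1-e^{-b}\ge b/2$. For the last assertion, divide all the functions by $b$ and use $\cL(t)\le t$.
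\end{proof}

The second estimate says that, in the absence of large families, $\cM(\varphi)$ stays close to an explicit negative drift.

\begin{lem}\label{lem.noise}
Let $r,T>0$ and $M\ge2$. Let $D$ be a subset of a translate of $\Z^{d'}\times\{0\}^{d-d'}$, of diameter at most $Mr$ for $|\cdot|$. Let $\varphi,\Phi\ge0$, with $\Phi=0$ outside a possibly infinite set $U$. Suppose that for all neighbors $y,z$ and all $x,x'\in D$,
\begin{equation}\label{envelope}
\varphi^x(z)\le\Phi(y),\qquad|\varphi^x(z)-\varphi^{x'}(z)|\le\frac{|x-x'|}r\,\Phi(y).
\end{equation}
Put $W=\ell(\omega(\Phi/T))$. There is $C'$, depending only on $d'$, such that for $0<\epsilon\le1$,
$$\pi_U\Big(W\le\epsilon,\ \max_{x\in D}\big|\cM(\varphi^x)+\ell\big(\chi(\Phi/T)P\varphi^x\big)\big|>C'T\log M\Big)\le2\epsilon .$$
\end{lem}

\begin{proof}
Let $W_t=\ell_t(\omega(\Phi/T))$, and stop all processes just before $W_t$ exceeds $\epsilon$. Call a particle $w$ \emph{big} if $\xi_w\Phi(S_w)>T$. The number of big particles treated so far, plus $\epsilon-W_t$, is a nonnegative supermartingale. Hence the event that $W\le\epsilon$ and that some particle is big costs at most $\epsilon$.

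Call a function $f$ admissible if $|f(z)|\le\Phi(y)$ for all neighbors $y,z$. For such $f$, the variable
$$T^{-1}\ind\{w\text{ is not big}\}\sum_{w'\text{ child of }w}f(S_{w'})$$
is bounded by $1$ in absolute value, and has conditional second moment at most $\omega(\Phi(S_w)/T)$. Let $Z_t(f)$ be the martingale obtained by centering and summing these variables. It is linear in $f$. As $e^x\le1+x+x^2$ on $[-1,1]$, the process $e^{\epsilon-W_t}\cosh(Z_t(f)/2)-1$ is a nonnegative supermartingale, which starts below $2\epsilon$. Therefore
\begin{equation}\label{tail}
\pi_U\big(W\le\epsilon,\ |Z_\infty(f)|\ge s\big)\le8\epsilon\,e^{-s/2},\qquad s\ge4 .
\end{equation}

For $j\ge0$, let $D_j$ be an $r2^{-j}$-net of $D$ with at most $(2^jM+1)^{d'}$ points. For $j\ge1$, link each $x\in D_j$ to a nearest point $x'\in D_{j-1}$. The functions $\varphi^x$ for $x\in D_0$, and $2^{j-1}(\varphi^x-\varphi^{x'})$ for $x\in D_j$, are admissible. Apply~\eqref{tail} to them, with $s$ a large multiple of $j+\log M$, and sum along the chains. On $\{W\le\epsilon\}$, outside an event of cost at most $\epsilon$, we get $\max_{x\in D}|Z_\infty(\varphi^x)|\le C'\log M$.

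Finally, write $t_y=\Phi(y)/T$. If $W\le\epsilon$ and no particle is big, then
$$\cM(\varphi^x)=TZ_\infty(\varphi^x)-\sum_y\ell(y)P\varphi^x(y)\,\E[\xi\ind\{t_y\xi>1\}].$$
Now $0\le\chi(t)-\E[\xi\ind\{t\xi>1\}]\le\omega(t)/t$, and $P\varphi^x(y)\le Tt_y$. Replacing the expectation by $\chi(t_y)$ thus changes the sum by at most $TW\le T$.
\end{proof}

Put $U_k(x)=Q(x,10L_k)$, and fix a large scale $k_0$. Summing the definition of $h_k$ over $Q(x,5L_k)$, we see that for $k\ge k_0$,
\begin{equation}\label{count}
\ell(Q(x,4L_k))\le CR_k^d\max_{Q(x,5L_k)}h_k .
\end{equation}

\begin{cor}\label{cor.stable}
For $k\ge k_0$ and $v,T>0$,
$$\pi_{U_k(x)}\Big(\max_{Q(x,5L_k)}h_k\le v,\ \max_{Q(x,3L_k)}|h_{k-1}-h_k|>T\Big)\le C\,\frac{v\,\Gamma_k(T)}T .$$
For $k=k_0$, the same holds with $\ell$ in place of $h_{k-1}$.
\end{cor}

\begin{proof}
Let $\varphi=g_{I_{k-1}}-g_{I_k}$, so that $h_{k-1}(y)-h_k(y)=\cM(\varphi^y)$ by~\eqref{identity}. For the last assertion, take $\varphi=g-g_{I_{k_0}}$ instead. By~\eqref{grad} and~\eqref{Ik}, condition~\eqref{envelope} holds with $D=Q(x,3L_k)$, $r=L_k$ and $\Phi=Ca_k\ind_{Q(x,4L_k)}$. Apply Lemma~\ref{lem.noise} with $cT$ in place of $T$, where $c$ is so small that the deviation allowed there is at most $T/2$. Put $\epsilon=Cv\Gamma_k(T)/T$. If $C$ is large, then by~\eqref{chi} and~\eqref{count}, the bound on $h_k$ forces $W\le\epsilon$, and the drift term is at most $\epsilon T$. This proves the result when $\epsilon\le1/2$, and otherwise it is trivial.
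\end{proof}

\subsection{The renormalization scheme}

We use the scheme in two settings. For upper bounds on $u_*$, we take $\mathbb L=\Z^d$ and $\mathcal O=\{\ell=0\}$. For lower bounds, we take $\mathbb L=F:=\Z^2\times\{0\}^{d-2}$ and $\mathcal O=\{\ell>0\}$. A $*$-path is a path whose steps have supremum norm one. For $x\in\Z^d$, let $A_k(x)$ be the event that a $*$-path in $\mathcal O\cap(x+\mathbb L)$ joins $Q(x,L_k/2)$ to the complement of $Q(x,3L_k)$.

The \emph{successors} of $x$ on scale $k\ge1$ are the points $x'\in x+L_{k-1}\mathbb L$ with $|x'-x|\in\{L_k,2L_k\}$. A path realizing $A_k(x)$ crosses both of these spheres. Hence, as in~\cite{R},
\begin{equation}\label{cascade}
A_k(x)\subset\bigcup_{(x_1,x_2)}A_{k-1}(x_1)\cap A_{k-1}(x_2),
\end{equation}
the union being over the pairs of successors with $|x_i-x|=iL_k$. Let $\mathsf n$ be the number of such pairs, and put $\varepsilon_*=1/(8\mathsf n)$. In the planar setting there are $24L$ successors, and $\varepsilon_*$ is an absolute constant.

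Given any family of events $H_k(x)$, define
$$q_k=\sup\pi_{U_k(x)}\big(A_k(x)\cap H_k(x)\big),\qquad\varepsilon_k=\sup\pi_{U_k(x)}\Big(H_k(x)\setminus\bigcap_{x'}H_{k-1}(x')\Big).$$
Here $x'$ runs over the successors of $x$, and the suprema are over $x$ and $N$. For a pair as in~\eqref{cascade}, the boxes $U_{k-1}(x_1)$ and $U_{k-1}(x_2)$ are disjoint subsets of $U_k(x)$. So~\eqref{product} gives $q_k\le\varepsilon_k+\mathsf n\,q_{k-1}^2$. By induction, if $q_j\le\varepsilon_*$ and $\varepsilon_k\le\varepsilon_*/2$ for all $j<k\le n$, then
\begin{equation}\label{rec}
q_n\le8^{j-n}\varepsilon_*+\sum_{j<k\le n}8^{k-n}\varepsilon_k\le\varepsilon_* .
\end{equation}

\section{Proof of Theorem~\ref{thm.all}}\label{sec.all}

\subsection{Proof of $u_*\le C\Lambda^{d/2}$}

Assume that $\Lambda<\infty$, and work in the first setting. Let $b=b(d)\ge1$ be large. By Lemma~\ref{lem.sigma}, if $u\ge C\Lambda^{d/2}$, there are numbers $b_k\ge b$, tending to infinity, such that $T_k=b_k\sigma_k(2u)$ satisfies $\sum_{k\ge k_0}T_k\le u/4$. For $k\ge k_0$, put
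$$H_k(x)=\Big\{\max_{Q(x,5L_k)}|h_k-u|\le\frac u4+\sum_{j>k}T_j\Big\}.$$
Corollary~\ref{cor.stable}, with $v=2u$, gives $\varepsilon_k\le C/b_k$. On $H_{k_0}(x)$, a vacant site $y\in Q(x,3L_{k_0})$ satisfies $|\ell(y)-h_{k_0}(y)|\ge u/2>T_{k_0}$. The same corollary thus gives $q_{k_0}\le C/b$. If $b$ is large enough,~\eqref{rec} applies and shows that $q_k\to0$.

It remains to check that
\begin{equation}\label{top}
\lim_{k\to\infty}\limsup_{N\to\infty}\PP(H_k(0)^c)=0 .
\end{equation}
By~\eqref{identity}, $h_k(x)=\mathsf a_0(g_{I_k}^x)+\cM(g_{I_k}^x)$. For fixed $k$ and $x$, and $N$ large enough, the first term equals $\mathsf a_0(g^x)$. It has mean $u$, and its variance tends to $0$ as $N\to\infty$. To the second term we apply Lemma~\ref{lem.noise}, with $U=\Z^d$, $D=Q(0,5L_k)$, $r=L_k$, $\Phi(y)=C(L_k+\|y\|)^{2-d}$ and $T=cu$. The variable $X_k=\ell\big((\Phi/T)\chi(\Phi/T)\big)$ bounds $W$, and $TX_k$ bounds the drift term. So if $c$ is small, then for any $\epsilon\in(0,1]$,
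$$\PP\Big(\max_{x\in D}|\cM(g_{I_k}^x)|>u/8\Big)\le2\epsilon+\E[X_k]/\epsilon .$$
By~\eqref{mean},~\eqref{summable} and dominated convergence, $\E[X_k]\to0$ uniformly in $N$. This proves~\eqref{top}.

By Lemma~\ref{lem.approx}, the probability that $\mathcal V^u$ connects $Q(0,L_k/2)$ to the complement of $Q(0,3L_k)$ therefore tends to zero. Hence $p(u)=0$, and (i) is proved.

\subsection{A criterion for percolation}

From now on we work in the planar setting. We say that $v>0$ is \emph{good} if, for all $m$ larger than some $m_0(v,\mu)$, and uniformly in $x$, $u$ and $N$,
$$\pi_{U_m(x)}\Big(A_m(x),\ \max_{Q(x,5L_m)}(h_m\vee h_{m+1})\le v\Big)\le\varepsilon_* .$$

\begin{prop}\label{prop.good}
Assume that $\E[\xi^\alpha]<\infty$ and that $v$ is good. Then $\mathcal V^u\cap F$ has an infinite component with probability at least $1-Cu/v$. In particular $u_*\ge cv$.
\end{prop}

\begin{proof}
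As for the Boolean model~\cite{ATT,P}, the point is to turn a uniformly small bound on crossings into a summable one. Fix $n$ large, depending on $v$ and $\mu$. For $k\le n$, let $H_k(x)$ be the event that $h_k\vee h_{k+1}\le(1-2^{k-n-1})v$ on $Q(x,5L_k)$. By Corollary~\ref{cor.stable} and~\eqref{chi},
$$\varepsilon_k\le\bar\varepsilon_k:=C4^{n-k}\Gamma_k(v).$$
Let $m\le n$ be the largest integer for which $m\le n/2$ or $\bar\varepsilon_m>\varepsilon_*/2$. Since $v$ is good and $m\ge\lfloor n/2\rfloor$, we have $q_m\le\varepsilon_*$. So~\eqref{rec} gives
$$\PP\Big(A_n(x),\ \max_{Q(x,5L_n)}(h_n\vee h_{n+1})\le\frac v2\Big)\le\bar q_n:=8^{-n/2}+C\sum_{k\le n}2^{k-n}\Gamma_k(v).$$
By~\eqref{summable}, the sequence $(\bar q_n)$ is summable.

Fix $n_1\ge n_0$, with $n_0$ large. Let $E_z$ be the union of the events $A_n(x)$, over $n_0\le n\le n_1$ and $x\in(z+L_nF)\cap Q(z,11L_{n+1})$. Put $r_1=13L_{n_1+1}$, and call $z$ \emph{crowded} if $\ell(Q(z,r))>cvr^d$ for some $1\le r\le r_1$. If $c$ is small and $z$ is not crowded, then~\eqref{Ik} shows that $h_n\vee h_{n+1}\le v/2$ on $Q(z,12L_{n+1})$, for all $n_0\le n\le n_1$. By Vitali's covering lemma, $Q(0,r_1)$ contains at most $C\ell(Q(0,2r_1))/v$ crowded points. Using~\eqref{mean}, we get
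$$\frac1{|Q(0,r_1)|}\sum_{z\in Q(0,r_1)}\PP(E_z)\le C\frac uv+C\sum_{n\ge n_0}\bar q_n .$$
Let $N\to\infty$. By Lemma~\ref{lem.approx}, the same bound holds for the probability of $E_0$, now defined in terms of $\mathcal I^u$. We may then take $n_1=\infty$.

If $\mathcal V^u\cap F$ has no infinite component, planar duality provides a $*$-circuit in $\mathcal I^u\cap F$ around $Q(0,10L_{n_0})\cap F$. Its distance to the origin lies in $[10L_n,10L_{n+1})$ for some $n\ge n_0$. Its point nearest to the origin is within $L_n/2$ of some $x\in L_nF\cap Q(0,11L_{n+1})$, and then $A_n(x)$ occurs. So $E_0$ occurs, and we conclude by letting $n_0\to\infty$.
\end{proof}

\subsection{Proof of $u_*>0$}

A moment of order larger than $\alpha$ implies that $\Lambda<\infty$. To prove (ii), it is thus enough to find one good value of $v$. Let $\square_j(x)=\{y\in x+F:|y-x|=L_j\}$. Suppose that $j\ge k_0$, $v>0$ and $(T_k)_{k>j}$ satisfy, for a small enough constant $c_1=c_1(d)$,
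\begin{gather}
\sum_{k>j}T_k\le v,\qquad\text{and}\qquad v\,\Gamma_k(T_k)\le c_1T_k\quad\text{for all }k>j,\label{cond1}\\
\pi_{U_j(x)}\Big(\ell(\square_j(x))\ge1,\ \max_{Q(x,5L_j)}h_j\le2v\Big)\le\varepsilon_* .\label{cond2}
\end{gather}
Then $v$ is good. Indeed, let $H_k(x)$ be the event that $h_k\le v+\sum_{i>k}T_i$ on $Q(x,5L_k)$. Then $q_j\le\varepsilon_*$ by~\eqref{cond2}, and $\varepsilon_k\le\varepsilon_*/2$ by Corollary~\ref{cor.stable}, so~\eqref{rec} applies.

\noindent\textbf{The case $d\ge6$.} Apply Lemma~\ref{lem.occ} with $\varphi=(g-g_{I_j})^y$, $f_1=\ind_{\{y\}}$ and $f_2=\rho_{I_j}^y$. For $y\in Q(x,3L_j)$ and $s>0$, this gives
\begin{equation}\label{point}
\pi_{U_j(x)}\big(\ell(y)\ge1,\ h_j(y)\le s\big)\le2s .
\end{equation}
So~\eqref{cond2} holds with $v=\varepsilon_*/(32L_j)$. Let $\beta=\frac{d-1}{d-3}\in(1,2)$. By dominated convergence, $\E[\xi^\beta]<\infty$ implies that $\chi(t)=o(t^{\beta-1})$ as $t\to0$. Take $T_k=cvL^{-(k-j)(\beta-1)/\beta}$, with $c$ such that these numbers sum to $v$. Note that $a_k/T_k\le CR_j^{3-d}$, and that $2-(d-2)(\beta-1)=1-\beta$. Hence, as $j\to\infty$, and uniformly in $k>j$,
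$$\frac{v\,\Gamma_k(T_k)}{T_k}=o(1)\cdot vR_k^{1-\beta}T_k^{-\beta}=o(1).$$
So~\eqref{cond1} holds for some $j$.

\noindent\textbf{The case $d=5$.} Here the first moment bound~\eqref{point} is not sufficient, and we use the nonlinearity in Lemma~\ref{lem.occ}. There are $b>0$ and $t_*\in(0,1]$ such that
\begin{equation}\label{b}
t-\cL(t)\ge b\,t\chi(t),\qquad0\le t\le t_* .
\end{equation}
If $\E[\xi^2]<\infty$, this holds because both sides have order $t^2$. If $\E[\xi^2]=\infty$, then $\chi(t)/t\to\infty$ as $t\to0$, and by~\eqref{L} we can take $b=1/6$.

We shall choose $\theta\in[3/4,1)$, depending only on $b$, and find a good value under the assumption that $\E[\xi^{2-\eta}]<\infty$, where $\eta=(1-\theta)/100$. This assumption is automatic when the variance is finite. So (ii) will follow, with $\beta_5$ the value of $2-\eta$ which corresponds to $b=1/6$.

We first claim that there are arbitrarily small $t_1>0$ such that
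\begin{equation}\label{cut}
\frac{\chi(t)}{\chi(t_1)}\le\Big(\frac t{t_1}\Big)^\theta\quad\text{for }t\le t_1,\qquad\frac{\chi(t)}{\chi(t_1)}\ge\Big(\frac t{t_1}\Big)^\theta\quad\text{for }t_1\le t\le1 .
\end{equation}
The function $\phi(s)=s+\log\chi(e^{-s})$ is nondecreasing, with $\phi(0)=0$. Since $\chi(t)\le\E[\xi^{2-\eta}]t^{1-\eta}$, we have $\phi(s)\le2\eta s$ for all $s\ge s_0$, if $s_0$ is large enough. Apply the Hardy--Littlewood inequality to the measure $d\phi$ on $[0,4s_0]$. As $2\phi(4s_0)/(1-\theta)<s_0$, it yields $s_1\in[s_0,2s_0]$ such that $|\phi(s)-\phi(s_1)|\le(1-\theta)|s-s_1|$ for all $s\in[0,4s_0]$. This bound also holds for $s>4s_0$, where $\phi(s)\le4\eta(s-s_1)$. Then $t_1=e^{-s_1}$ satisfies~\eqref{cut}.

Given such a $t_1$, let $j$ be the largest integer with $R_j^2\chi(t_1)\le c_1$. Set $v=a_j/t_1$ and $T_k=vL^{-(k-j)/10}$. By~\eqref{cut},
$$v\,\Gamma_k(T_k)/T_k\le c_1L^{(k-j)(2.1-2.9\,\theta)}\le c_1,$$
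so~\eqref{cond1} holds.

To prove~\eqref{cond2}, let $K=\square_j(x)$ and $G=\sum_{y\in K}g^y$. On $Q(x,4L_j)$, the function $G$ has order $(1+\mathrm{dist}(\cdot,K))^{-2}$, and its increments along edges are at most $CG^{3/2}$. It is harmonic outside $K$. For a small absolute constant $\epsilon$, put
$$\Theta=\epsilon\,t_1(R_j^2G)^{1/\theta}.$$
Taylor's formula gives
\begin{equation}\label{taylor}
0\le P\Theta-\Theta\le C(1-\theta)\,G\,\Theta\qquad\text{on }Q(x,4L_j)\setminus K .
\end{equation}
On $Q(x,4L_j)$ we also have $\Theta\ge c\epsilon t_1$, and $G\le C\epsilon^{-1}\chi(t_1)(\Theta/t_1)^\theta$ by the choice of $j$. Set $M=1-\log\mu(0)$. We deduce two facts.
\begin{itemize}
\item Where $\Theta\le1$, one has $G\le C\epsilon^{-2}\chi(\Theta)$, by~\eqref{cut} and~\eqref{chi}.
\item Where $\Theta\le M$, the function $G$ tends uniformly to $0$ as $t_1\to0$, because $\chi(t)=o(t^\theta)$. In particular $\Theta>M$ on $K$ when $t_1$ is small.
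\end{itemize}

Let $\zeta$ be a cutoff with values in $[0,1]$, equal to $1$ on $Q(x,2L_j)$ and to $0$ outside $Q(x,3L_j)$, whose first and second differences are at most $C/L_j$ and $C/L_j^2$. Put $\varphi=\zeta\min(\Theta,M)$. Consider first a point of $Q(x,2L_j-1)$. If $\Theta\ge M$ there, then $\varphi-\cL(P\varphi)\ge M+\log\mu(0)=1$. Otherwise, by~\eqref{taylor},
$$\varphi-\cL(P\varphi)\ge\Theta-\cL(\Theta)-C(1-\theta)\,G\,\Theta .$$
When $\Theta\le t_*$, the right-hand side is nonnegative by~\eqref{b} and the first fact, provided that $1-\theta\le cb\epsilon^2$. When $t_*\le\Theta\le M$, it is nonnegative by the second fact, provided that $t_1$ is small. Outside $Q(x,2L_j-1)$, the bounds on $G$ and $\zeta$ give $|\varphi-P\varphi|\le C\epsilon t_1R_j^{-2}$. Altogether,
$$\varphi-\cL(P\varphi)\ge\ind_K-f_2,\qquad f_2=C\epsilon\,t_1R_j^{-2}\,\ind_{Q(x,4L_j)} .$$
On the event in~\eqref{cond2}, we have $\ell(f_2)\le C\epsilon t_1R_j^3v\le C\epsilon$ by~\eqref{count}. By Lemma~\ref{lem.occ}, its cost is at most $C\epsilon$. Choosing first $\epsilon$, then $\theta$, and finally $t_1$, we obtain~\eqref{cond2}. This completes the proof of Theorem~\ref{thm.all}. \qed

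\section{Proof of Theorem~\ref{thm.high}}\label{sec.high}

In this section $d$ exceeds a large absolute constant, and $k_1\ge k_0$ is a large scale depending only on $d$. Recall that $L$, $\varepsilon_*$ and the constants $C_0$ do not depend on $d$.

\subsection{Proof of the lower bound}

We now control the local density only on a thin subset of the plane. Put $\cD_0(x)=\{x\}$, and let $\cD_k(x)$ be the union of the sets $\cD_{k-1}(x')$ over the successors $x'$ of $x$. By induction, $\cD_k(x)$ lies in the square of $x+F$ with center $x$ and half-side $2(L_1+\dots+L_k)\le3L_k$, and it contains the four corners of this square. By~\eqref{cascade}, on $A_k(x)$ some site of $\cD_k(x)$ is occupied.

Given positive numbers $(v_k)$, we use the events
$$H_k(x)=\big\{h_k\le v_k\text{ and }h_{k+1}\le v_{k+1}\text{ on }\cD_k(x)\big\}.$$
By~\eqref{point}, $q_k\le C_0L_k^2v_k$. So for $k\ge k_1$,
\begin{equation}\label{seed}
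v_k\le R_k^{-3}\quad\Longrightarrow\quad q_k\le\varepsilon_* .
\end{equation}
We say that step $k$ is \emph{allowed} if for all $x$,
$$\pi_{U_k(x)}\Big(H_k(x),\ \max_{\cD_k(x)}h_{k-1}>v_{k-1}\Big)\le\varepsilon_*/2 .$$
This implies $\varepsilon_k\le\varepsilon_*/2$. Write $\bar\sigma_k(v)=\min(v,\sigma_k(v))$ and $\eta=d^{-1/30}$. The following proposition is the heart of the proof. In case (b), the gain comes with an absolute constant, while the factor $\eta$ in front of the loss is small.

\begin{prop}\label{prop.steps}
For $k\ge k_1$, step $k$ is allowed in each of the following cases.
\begin{enumerate}
\item[(a)] One has $v_{k-1}\ge d\,v_{k+1}$.
\item[(b)] One has $v_{k+1}\le2v_k$, $\ \sigma_{k-1}(v_k)\le d^{1/10}v_k$, and
\begin{equation}\label{stepb}
v_{k-1}=v_k-\tfrac1{64}\bar\sigma_k(v_k)+\eta\,\bar\sigma_{k-1}(v_k).
\end{equation}
\item[(c)] For some $v>0$, one has $v_{k+1}\le2dv$, $\ \Gamma_k(v)\ge d^{1/11}$, and
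$$v\ge v_{k-1}\ge\max\Big(v\,e^{-\sqrt{\Gamma_k(v)}/1000},\,R_k^{-4}\Big).$$
\end{enumerate}
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm.high}]
The upper bound is Theorem~\ref{thm.all}(i). For the lower bound we may assume that $\E[\xi^\alpha]<\infty$, by Proposition~\ref{prop.deg}.

Fix $v>0$ and $m\ge k_1+5$, and put $v_{m+1}=v_m=v$. We define the numbers $v_k$ downwards, together with a decreasing sequence of scales called \emph{stations}, at which $v_{k+1}\le2v_k$. The first station is $m$. At a station $k$, we stop with success if $v_k\le R_k^{-3}$. If this is not the case and $k<k_1+3$, we stop with failure. Otherwise we put $s=\sigma_{k-1}(v_k)/v_k$, and make one of two moves.
\begin{enumerate}
\item If $s\le d^{1/10}$, define $v_{k-1}$ by~\eqref{stepb}. Then step $k$ is allowed, and $v_{k-1}\ge v_k/2$. The next station is $k-1$.
\item If $s>d^{1/10}$, set
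$$v_{k-1}=2dv_k,\qquad v_{k-2}=v_{k-3}=\max\big(v_k\,e^{-\sqrt s/(1000L)},\,R_{k-2}^{-4}\big)\le v_k .$$
Step $k$ is allowed by (a). We have $\Gamma_{k-1}(v_k)\ge\Gamma_{k-1}(sv_k)=s$, and so $\Gamma_{k-2}(v_k)\ge s/L^2\ge d^{1/11}$ by~\eqref{mono}. Hence steps $k-1$ and $k-2$ are allowed by (c), applied with $v_k$ in the role of $v$. The next station is $k-3$. If the maximum is attained by its second term, we stop there with success.
\end{enumerate}
In case of success,~\eqref{seed} and~\eqref{rec} give $q_m\le\varepsilon_*$. So $v$ is good unless the construction fails for arbitrarily large $m$.

Suppose that it fails. At each station, put $z_k=v_k-2\eta\,\bar\sigma_k(v_k)\in[v_k/2,v_k]$. In a move of the first kind, $\bar\sigma_{k-1}(v_k)\le2\bar\sigma_{k-1}(v_{k-1})$. Therefore
$$z_{k-1}\le v_k-\tfrac1{64}\bar\sigma_k(v_k)\le z_k-\tfrac1{100}\bar\sigma_k(v_k).$$
As $\sigma_k(v_k)\le L^2d^{1/10}v_k$ by~\eqref{mono}, this move lowers $\log z$ by at least $c\,\sigma_k(v_k)/v_k$. A move of the second kind lowers $\log z$ by at least
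$$\frac{\sqrt s}{1000L}-\log2\ge c\sqrt s\ge c\sqrt{\sigma_k(v_k)/v_k}.$$
In particular $z$ decreases. So at every station $v_k\le2v$, and $\sigma_k(v_k)/v_k\ge s_k:=\sigma_k(2v)/(2v)$.

Let $\Sigma$ be the sum of the $s_k$ over all stations but the last. At the last station, $z_k\ge R_{k_1+2}^{-3}/2$. Since the function $\min(s,\sqrt s)$ is subadditive, we obtain $c\min(\Sigma,\sqrt\Sigma)\le\log(Cv)$. Thus $\Sigma\le C\log^2(2+v)$. For each $j\in[k_1+5,m]$, the interval $[j-2,j]$ contains a station other than the last. So by~\eqref{mono}, $\sum_{j=k_1+5}^ms_j\le C\Sigma$.

Letting $m\to\infty$ and using Lemma~\ref{lem.sigma}, we conclude that any $v$ which is not good satisfies
$$\Lambda\le C\,v^{2/d}\log^2(2+v).$$
If $\Lambda=\infty$, every $v$ is therefore good. If $\Lambda<\infty$, then $v=c\Lambda^{d/2}(1+\log\Lambda)^{-d}$ is good for $c$ small enough. In both cases Proposition~\ref{prop.good} gives the result.
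\end{proof}

\subsection{Proof of Proposition~\ref{prop.steps}}

Fix $x$ and $k\ge k_1$. Write $\cD=\cD_k(x)$ and $\pi=\pi_{U_k(x)}$, and let $\delta(y)$ be the Euclidean distance from $y$ to $\cD$. Our estimates will gain a factor of order $1/d$ on each ball, so we need to cover the neighborhoods of $\cD$ by far fewer than $d$ balls.

\begin{lem}\label{lem.cover}
There is $\mathcal C\subset\cD$, with $|\mathcal C|\le C_0d^{3/5}$, such that for all $r\ge R_{k-1}$,
$$\{\delta\le r\}\subset\bigcup_{z\in\mathcal C}B(z,r^+),\qquad\text{where }r^+=(1+1/d)r .$$
\end{lem}

\begin{proof}
Let $i$ be the least integer with $10L_{k-i}\le R_{k-1}/\sqrt d$, so that $L^i\le C_0\sqrt d$. The set $\cD$ is a union of $(24L)^i\le L^{6i/5}\le C_0d^{3/5}$ sets of the form $\cD_{k-i}(x')$. Each of them lies in a square of diameter at most $R_{k-1}/\sqrt d$, and contains its corners. Let $\mathcal C$ be the set of all these corners. Suppose that $\|y-z\|\le r$ with $z\in\cD$, and write $z=\sum_jt_jz_j$ as a convex combination of the corners of its square. Then
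$$\sum_jt_j\|y-z_j\|^2=\|y-z\|^2+\sum_jt_j\|z-z_j\|^2\le(1+1/d)r^2,$$
so one of these corners is within distance $r^+$ of $y$.
\end{proof}

\begin{lem}\label{lem.first}
Let $f:[0,\infty)\to[0,\infty)$ be nonincreasing and left-continuous, constant on $[0,R_{k-1}]$, and zero on $(2R_k,\infty)$. Then for $s>0$,
$$\pi\big(H_k(x),\ \ell(f\circ\delta)\ge s\big)\le C_0\,d^{3/5}\,\frac{v_{k+1}}s\int f\,dV .$$
\end{lem}

\begin{proof}
Write $f=\int\ind_{[0,r]}\,\nu(dr)$, with $\nu$ a measure on $[R_{k-1},2R_k]$. Using Lemma~\ref{lem.sphere}(ii), define
$$\varphi=\sum_{z\in\mathcal C}\int3V(r^+)\,\big(g_{\lambda_{r^+}}-g_{I_{k+1}}\big)^z\,\nu(dr)\ge0 .$$
By Lemma~\ref{lem.cover} and the bound $V(r^+)\le3V(r)$,
$$\varphi-P\varphi\ge f\circ\delta-9\Big(\int f\,dV\Big)\sum_{z\in\mathcal C}\rho_{I_{k+1}}^z .$$
The result follows from Lemma~\ref{lem.occ}.
\end{proof}

\noindent\textbf{Case (a).} By~\eqref{Ik},
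\begin{equation}\label{hmax}
\max_\cD h_{k-1}\le\frac3{V(R_{k-1})}\,\ell\big(\{\delta\le R_{k-1}+2\}\big).
\end{equation}
So Lemma~\ref{lem.first} bounds the cost by $C_0d^{-2/5}\le\varepsilon_*/2$.

\noindent\textbf{Case (b).} Put $v=v_k$, $R=R_{k-1}$, $T=d^{-1/6}\sigma_{k-1}(v)$ and $I=[R_k/4,R_k/2]$. We apply Lemma~\ref{lem.noise}, with $D=\cD$ and $d'=2$, to the two functions
$$\varphi_1=g_{I_{k-1}}-g_{I_k},\qquad\varphi_2=g_{I_{k-1}}-g_I,$$
and to the envelope
$$\Phi(y)=4\min\big(\fg(\delta(y)),a_{k-1}\big)\,\ind\{\delta(y)\le2R_k\}.$$

Let us check~\eqref{envelope}, with $r=R/d^2$ and $M=C_0d^2$. Both functions are nonnegative and vanish outside $B(0,R_k+1)$, so the first inequality follows from~\eqref{Ik}. It implies the second one when $|x-x'|\ge r$ or $\delta(y)>2R_k$. In the remaining case, join the two centers by at most $2|x-x'|$ unit steps. By~\eqref{grad}, the increments of $\varphi_i$ at a point $y'$ are at most $C_0dR^{-1}\min(\fg(\|y'\|),a_{k-1})$. This quantity changes by a factor of at most $2$ when $y'$ moves by a distance $2r+1$. So each step contributes at most $C_0d\,\Phi(y)/R\le\Phi(y)/(2r)$, as required.

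Next, $W=\ell(f\circ\delta)$, where for $t\le2LR$,
$$f(t)=\E\Big[\min\big(1,X^2\min(1,(R/t)^{2d-4})\big)\Big],\qquad X=4\xi a_{k-1}/T,$$
and $f(t)=0$ for $t>2LR$. Note that $\int_\varrho^\infty(\varrho/t)^{2d-4}\,dV(t)\le2V(\varrho)$ for all $\varrho>0$. We integrate against $dV$ for a fixed value of $X$. If $X\le1$, we get at most $3X^2V(R)$. If $X>1$, we get at most $3V(\varrho)$ with $\varrho=R\min(X^{1/(d-2)},2L)$, and this is at most $12L^2XV(R)$. The dimension now enters through the identity $a_{k-1}V(R)=2R^2/(d-2)$. With~\eqref{chi}, it gives
$$v\int f\,dV\le\frac{C_0}d\cdot\frac{v\,\Gamma_{k-1}(T)}T\le\frac{C_0}d\cdot d^{1/3}.$$
By Lemma~\ref{lem.first}, the event $H_k(x)\cap\{W>\eta\}$ costs at most $C_0d^{3/5-2/3}/\eta=C_0\eta$.

We now use Lemma~\ref{lem.noise} with $\epsilon=\eta$, and~\eqref{identity}. Put $\mathsf e=C_0T\log d$. On $H_k(x)$, outside an event of cost at most $C_0\eta\le\varepsilon_*/2$, we have for all $z\in\cD$,
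\begin{equation}\label{two}
h_{k-1}(z)\le v-\ell\big(\chi(\Phi/T)P\varphi_1^z\big)+\mathsf e,\qquad h_{k-1}(z)\le\ell(\rho_I^z)+\mathsf e .
\end{equation}
On the support of $\rho_I^z$ one has $\Phi\ge a_k$, and by Lemma~\ref{lem.sphere}(i),
$$P\varphi_1^z\ge g^z-3a_k\ge g^z/2\ge R_k^2\,\rho_I^z/32 .$$
So the drift term in~\eqref{two} is at least $\gamma\,\ell(\rho_I^z)$, where $\gamma=\min(1,\Gamma_k(T))/32$. Adding $\gamma$ times the second inequality of~\eqref{two} to the first one yields
$$h_{k-1}(z)\le\frac v{1+\gamma}+\mathsf e\le v-\tfrac1{64}\min\big(v,v\Gamma_k(T)\big)+\mathsf e .$$
If $T\le\sigma_k(v)$, then $v\Gamma_k(T)\ge\sigma_k(v)$. So in all cases the minimum is at least $\bar\sigma_k(v)-T$. Finally, the hypothesis on $\sigma_{k-1}(v)$ gives
$$T+\mathsf e\le C_0\,d^{-1/6+1/10}(\log d)\,\bar\sigma_{k-1}(v)\le\eta\,\bar\sigma_{k-1}(v).$$
Hence $h_{k-1}\le v_{k-1}$ on $\cD$.

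\noindent\textbf{Case (c).} Here the branching is strong enough to act as a killing, at rate $\kappa=\chi(a_k/v)/6=\Gamma_k(v)/(6R_k^2)$. Put $\Delta=10/\sqrt\kappa\ge20$, and let $n$ be the least integer with $2^nv_{k-1}\ge d^3v$. The hypotheses give $n\le\sqrt{\Gamma_k(v)}/200$, and so $2n\Delta\le R_k/4$. Define $J_0=I_{k+1}$ and
$$J_i=\big[R_k/2-2i\Delta,\ R_k/2-(2i-1)\Delta\big]\subset[R_k/4,R_k/2],\qquad1\le i\le n .$$
The measures $\rho_{J_i}$ have disjoint supports. Let $\lambda=\lambda_r$ with $r=(R_{k-1}+2)^+$, let $T=d^2v$, and set
$$\varphi=\frac1T\sum_{i=0}^n2^i\,(g_\lambda-g_{J_i}).$$
Each term of this sum is nonnegative, and
\begin{equation}\label{lap}
T(\varphi-P\varphi)\ge2^n\rho_\lambda-\sum_{i=0}^n2^i\rho_{J_i}.
\end{equation}

Let $y$ be in the support of $\rho_{J_i}$ for some $i\ge1$, and put $t=P\varphi(y)$. Note that $Pg_\lambda(y)=g(y)$. Since $\|y\|\le R_k/2$, the term of index $0$ gives $t\ge(g(y)-a_k)/T\ge a_k/v$. On the other hand,
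$$t\le\frac{2^{n+1}g(y)}T\le\frac{4d\,g(y)}{v_{k-1}}\le CR_k^{6-d}\le\kappa .$$
So~\eqref{L} gives $\cL(t)\le t-\kappa t$. Next, with $\varrho=\max J_i$, we have $g(y)\ge\fg(\varrho+3)$ and $g_{J_{i-1}}\le\fg(\varrho+\Delta)$. Using Lemma~\ref{lem.sphere}(i) again,
$$P(g_\lambda-g_{J_{i-1}})(y)\ge g(y)\Big(1-\frac{\varrho+3}{\varrho+\Delta}\Big)\ge\frac\Delta{R_k}\,g(y)\ge\frac{\Delta^2}4\rho_{J_i}(y).$$
Thus $T\kappa t\ge2^i\rho_{J_i}(y)$, and the killing compensates the term of index $i$ in~\eqref{lap}. At all other sites we use $\cL(t)\le t$. We obtain
$$\varphi-\cL(P\varphi)\ge\frac{2^n}T\rho_\lambda-\frac1T\rho_{I_{k+1}} .$$

Apply Lemma~\ref{lem.occ} to $\varphi^z$ for each $z\in\mathcal C$, with $b=1$ and $s=2/d$. On $H_k(x)$, outside an event of cost at most $C_0d^{-2/5}\le\varepsilon_*/2$, we get $\ell(\rho_\lambda^z)\le2^{-n}T\le v_{k-1}/d$ for all $z\in\mathcal C$. By~\eqref{hmax} and Lemmas~\ref{lem.cover} and~\ref{lem.sphere}(ii), it follows that
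$$\max_\cD h_{k-1}\le C_0\sum_{z\in\mathcal C}\ell(\rho_\lambda^z)\le C_0d^{-2/5}v_{k-1}\le v_{k-1}.$$
This completes the proof of Proposition~\ref{prop.steps}. \qed

\end{document}
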